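# Stability of periodic Lugiato–Lefever waves under bounded perturbations and wavenumber modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haragus, Johnson, Perkins and de Rijk proved that diffusively spectrally stable periodic waves of the Lugiato–Lefever equation are nonlinearly stable against perturbations that are small in $L^1\cap H^4$. Under the same spectral hypothesis we remove all localization. The initial datum need only be close, near each point, to some translate of the wave. Its phase may be unbounded, and its local wavenumber need not converge at infinity. We also prove diffusive decay for small bounded perturbations and, for even waves, for all of these data. The main tool is an approximate maximum principle for the local wavenumber.

## 1. Introduction

Consider the Lugiato–Lefever equation on the line,
$$\psi_t=-i\beta\psi_{xx}-(1+i\alpha)\psi+f(\psi)+F,\qquad f(\psi)=i|\psi|^2\psi, \tag{1.1}$$
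with $\alpha\in\mathbb R$, $\beta\in\mathbb R\setminus\{0\}$ and $F>0$. We identify $\mathbb C$ with $\mathbb R^2$, so that $f'(\psi)v=2i|\psi|^2v+i\psi^2\bar v$ is given by a real matrix. We write $\langle x\rangle=1+|x|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R)}$.

Let $\phi$ be a smooth $T$-periodic stationary solution and $\mathcal A$ the linearization about it. Let $\mathcal A_\xi=e^{-i\xi x}\mathcal Ae^{i\xi x}$ act on $L^2_{\rm per}(0,T)$. Throughout we assume, exactly as in [11], that $\phi$ is *diffusively spectrally stable*:

1. $\operatorname{spec}\mathcal A\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$;
2. $\operatorname{Re}\operatorname{spec}\mathcal A_\xi\le-c\xi^2$ for $|\xi|\le\pi/T$ and some $c>0$;
3. $0$ is an algebraically simple eigenvalue of $\mathcal A_0$, with eigenfunction $\phi'$.

Even waves with these properties are constructed in [4].

### Previous results

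Haragus, Johnson, Perkins and de Rijk [11] treat perturbations that are small in $L^1\cap H^4$. They obtain $L^2$ decay at rate $t^{-1/4}$, and at rate $t^{-3/4}$ after a phase modulation. Zumbrun [16] allows in addition an initial phase modulation with small, integrable derivative. Periodic perturbations are treated in [15, 12]. Alexopoulos [1] treats small perturbations in $H^6_{\rm per}(0,T)\oplus H^3(\mathbb R)$. Stability against fully nonlocalized perturbations is stated as open in [1], and again in October 2026 in [2].

For reaction–diffusion wave trains, de Rijk [5] handles small bounded perturbations, and Alexopoulos and de Rijk [3] handle bounded phase modulations with small derivative. Wavenumber offsets are listed as open in [3] even in that parabolic setting. Gallay and Scheel [9] ask about general bounded wavenumber modulations. Mixing of two asymptotic wavenumbers is known for the real Ginzburg–Landau equation [8].

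### New results

Fix $s\in(\frac12,1]$ and put $\sigma=s-\frac12$. Let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$, where $\chi\in C_c^\infty(-2,2)$ is real, even and equal to $1$ on $[-1,1]$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. For $a\in\mathbb R$ define
$$\|v\|_{X_a}=\sup_{j\ge0}2^{js}\big\|\langle2^{-j}(x-a)\rangle^{-10}\Delta_jv\big\|_2,\qquad \|v\|_X=\sup_a\|v\|_{X_a}.$$
Let $X$ be the Banach space of bounded functions with $\|v\|_X<\infty$. Both $H^s(\mathbb R)$ and the Hölder space $C_b^{s+1/2}(\mathbb R)$ embed in $X$. A *solution* means a continuous distributional solution that is locally in time bounded in $X$.

We measure the distance to the translates of $\phi$ by
$$\mathcal D(\psi)=\sup_{a\in\mathbb R}\ \inf_{\theta\in\mathbb R}\ \|\psi-\phi(\cdot+\theta)\|_{X_a}.$$
The translate may depend on $a$. By (2.3) below,
$$\mathcal D\big(\phi(\cdot+\gamma_0(\cdot))+v_0\big)\lesssim\|\gamma_0'\|_{C_b^2}+\|v_0\|_X\qquad\text{if }\|\gamma_0'\|_{C^2_b}\le1. \tag{1.2}$$
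No bound on $\gamma_0$ itself is required.

The wave $\phi$ belongs to a family of periodic wave trains $W_{\kappa,\theta}$, with period $T/(1+\kappa)$ and phase $\theta$; see Section 3. They are stationary if $\phi$ is even.

**Theorem 1 (wavenumber modulations).** *There are $\varepsilon_0,C>0$ such that, if $\psi_0\in X$ and $\varepsilon:=\mathcal D(\psi_0)\le\varepsilon_0$, then (1.1) has a unique global solution with $\psi(0)=\psi_0$, and*
$$\mathcal D(\psi(t))\le C\varepsilon\qquad\text{for all }t\ge0.$$
*If $\phi$ is even, then also*
$$\sup_a\ \inf_{|\kappa|\le C\varepsilon,\ \theta\in\mathbb R}\|\psi(t)-W_{\kappa,\theta}\|_{X_a}\le C\varepsilon\langle t\rangle^{-1/2}. \tag{1.3}$$

**Theorem 2 (bounded perturbations).** *There are $\varepsilon_0,C>0$ such that, if $\psi_0=\phi+v_0$ and $\varepsilon:=\|v_0\|_X\le\varepsilon_0$, then the solution is global and there is a smooth real function $\gamma(x,t)$ with the following properties for all $t\ge0$.*

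*(a) We have*
$$\|\psi(t)-\phi\|_X+\|\gamma(t)\|_\infty\le C\varepsilon,$$
$$\|\psi(t)-\phi(\cdot+\gamma(t))\|_\infty+\|(\gamma_x,\gamma_t)(t)\|_\infty\le C\varepsilon\langle t\rangle^{-1/2}.$$

*(b) If also $v_0\in L^1\cap H^{s+1/2}$, with norm of any size, then for a constant $C'$ depending on that norm,*
$$\|\psi(t)-\phi\|_2+\|\gamma(t)\|_2\le C'\langle t\rangle^{-1/4},$$
$$\|\psi(t)-\phi(\cdot+\gamma(t))\|_2+\|(\gamma_x,\gamma_t)(t)\|_2\le C'\langle t\rangle^{-3/4}.$$

The functions $\gamma(\cdot,t)$ have Fourier support in a fixed interval, so the bounds on $\gamma_x,\gamma_t$ extend to all their $x$-derivatives.

Theorem 2(b) gives the rates of [11] with $H^4$ replaced by $H^r$ for any $r>1$, and without smallness in $L^1$ or $L^2$. Theorem 2(a) solves the problem posed in [1, 2], for perturbations small in $C_b^r$ with any $r>1$. Theorem 1 goes further: by (1.2) it covers wavenumber offsets and arbitrary small bounded wavenumber modulations. We do not improve the finer decay estimates that [1, 12, 16] obtain for their particular classes of data.

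### Method

Near each space-time point we compare $\psi$ with one exact wave train. The difference solves a semilinear equation, so no derivatives are lost. We deduce that the local wavenumber is a positive average of its earlier values, up to a nonlocal error quadratic in its gradient. A Markov chain argument shows that these errors do not accumulate.

Several ingredients have precedents. The space $X$ is an $\ell^\infty$ variant of spaces in [13]. The corrected energy in Lemma 3 is a frequency-localized form of the one in [11, Appendix A]. The Gearhart–Prüss theorem was applied to (1.1) in [15, 10]. The facts about wave trains are standard [6]. Step 1 of Proposition 7 is a discrete analogue of the energy identity in Evans' adjoint method [7].

## 2. Local theory and damping

Fix $a$ and put $w_j=\langle2^{-j}(x-a)\rangle^{-10}$. Then $w_j(x)\le\langle x-y\rangle^{10}w_j(y)$. So for rapidly decreasing $k$, convolution with $2^jk(2^j\cdot)$ is bounded for the norm $\|w_j\cdot\|_2$, uniformly in $j$. By Cauchy–Schwarz, also $\|w_j\Delta_jv\|_\infty\lesssim2^{j/2}\|w_j\Delta_jv\|_2$. Summing over dyadic blocks gives
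$$|v(x)|+2^{j\sigma}|(1-S_j)v(x)|\lesssim\langle x-a\rangle^{10}\|v\|_{X_a},\qquad\|v\|_{C_b^\sigma}\lesssim\|v\|_X, \tag{2.1}$$
$$\|w_0v\|_2\lesssim\|v\|_{X_a},\qquad\|w_j(1-S_{j-5})v\|_2\lesssim2^{-js}\|v\|_{X_a}\quad(j\ge5). \tag{2.2}$$
Since $\|w_j\langle x-a\rangle\|_2\lesssim2^{3j/2}$, we also have
$$\|v\|_{X_a}\lesssim\max_{l\le3}\ \sup_x\ \langle x-a\rangle^{-1}|\partial_x^lv(x)|. \tag{2.3}$$
The space $X$ is an algebra, by (2.1), (2.2) and the identity $\Delta_j(S_{j-5}u\,S_{j-5}v)=0$.

For $0<\eta\le1$ let $\rho_j=(1+\eta^24^{-j}(x-a)^2)^{-5}$, and write $v_j=\Delta_jv$. Then $|\rho_j'|\le5\eta2^{-j}\rho_j$, and $\|\rho_j\partial_xv_j\|_2\le C2^j\|\rho_jv_j\|_2$ with $C$ independent of $\eta$. Integrating by parts, we can fix $\eta$ so that
$$\Big|2\operatorname{Re}\int\rho_j^2\,\bar v_j\,i\beta\,\partial_x^2v_j\Big|\le\tfrac14\|\rho_jv_j\|_2^2. \tag{2.4}$$
As $\rho_j\asymp w_j$, the group $e^{-i\beta t\partial_x^2}$ is bounded on $X$ for bounded times. Contraction in Duhamel's formula now gives a unique local solution for data in $X$. Its existence time and its bound depend only on $\|\psi_0\|_X$.

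**Lemma 3.** *Let $\psi$ and $W$ be solutions on $[0,t_*]$ with $\|\psi(t)\|_X+\|W(t)\|_{C_b^{12}}\le B$. Then $v=\psi-W$ satisfies*
$$\|v(t)\|_{X_a}^2\le Ce^{-t}\|v(0)\|_{X_a}^2+C\int_0^te^{-(t-t')}\|w_0v(t')\|_2^2\,dt',$$
*where $C$ depends on $B$ but not on $a$ or $t_*$.*

*Proof.* Write $m=m(t)=\|v(t)\|_{X_a}$. For $j\ge5$ put $\ell=S_{j-5}\psi$ and $A=\int_0^1f'(\ell+r(\psi-\ell))\,dr$. Define $\tilde\ell,\tilde A$ in the same way from $W$. Since $f$ is cubic, $\Delta_jf(\ell)=\Delta_jf(\tilde\ell)=0$. Hence
$$\Delta_j(f(\psi)-f(W))=\Delta_j\big[A(1-S_{j-5})v+(A-\tilde A)(W-\tilde\ell)\big].$$

By (2.1), $|A(y)-f'(\ell(x))|\lesssim2^{-j\sigma}+|x-y|^\sigma$. We insert this in the convolution defining $\Delta_j$ and use (2.2). For the second term we use
$$|A-\tilde A|\lesssim|v|+|S_{j-5}v|,\qquad |W-\tilde\ell|\lesssim2^{-12j},\qquad w_j\le2^{10j}w_0.$$
The result is
$$\partial_tv_j=-i\beta\partial_x^2v_j-(1+i\alpha)v_j+2i|\ell|^2v_j+i\ell^2\bar v_j+R_j,\qquad\|\rho_jR_j\|_2\lesssim2^{-j(s+\sigma)}m.$$
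By (2.4),
$$\frac d{dt}\|\rho_jv_j\|_2^2\le-\tfrac74\|\rho_jv_j\|_2^2+2\operatorname{Re}\int i\rho_j^2\ell^2\bar v_j^2+C2^{-j(2s+\sigma)}m^2.$$

To cancel the middle term, let $g_j=\partial_x^{-1}v_j$, defined by a multiplier on the frequency support of $v_j$. Then
$$\|\rho_jg_j\|_2+\|\rho_j(\partial_tg_j+i\beta\partial_xv_j)\|_2\lesssim2^{-j(1+s)}m.$$
By (2.1) and (1.1), $|\ell_x|\lesssim2^{j(1-\sigma)}$ and $|\ell_t|\lesssim2^{j(2-\sigma)}$. One integration by parts gives
$$\frac d{dt}\int\rho_j^2\ell^2\bar g_j^2=-2i\beta\int\rho_j^2\ell^2\bar v_j^2+O\big(2^{-j(2s+\sigma)}m^2\big).$$
Put
$$I_j=\|\rho_jv_j\|_2^2+\beta^{-1}\operatorname{Re}\int\rho_j^2\ell^2\bar g_j^2=(1+O(4^{-j}))\|\rho_jv_j\|_2^2.$$
For $j\ge J$, with $J$ large, we get $I_j'\le-\frac32I_j+C2^{-j(2s+\sigma)}m^2$.

For $j<J$, (2.4) and $|f(\psi)-f(W)|\lesssim|v|$ give
$$\frac d{dt}\|\rho_jv_j\|_2^2\le-\tfrac32\|\rho_jv_j\|_2^2+C_J\|w_0v\|_2^2.$$
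Integrate, multiply by $4^{js}$ and take the supremum over $j$:
$$m(t)^2\le Ce^{-3t/2}m(0)^2+\int_0^te^{-3(t-t')/2}\big(C2^{-J\sigma}m^2+C_J\|w_0v\|_2^2\big)dt'.$$
Choose $J$ with $C2^{-J\sigma}\le\frac12$ and apply Gronwall's inequality. ∎

By (2.2) and Gronwall's inequality, Lemma 3 also gives
$$\|v(t)\|_{X_a}\le Ce^{C(t-t_0)}\|v(t_0)\|_{X_a}\qquad(t\ge t_0). \tag{2.5}$$
Note that $\|\psi\|_X\le\mathcal D(\psi)+\|\phi\|_X$. Taking $W$ to be a translate of $\phi$ and iterating the local theory, we obtain:

**(F)** *Fix $\tau>0$. If $\mathcal D(\psi(t_0))$ is small enough, the solution extends to $[t_0,t_0+\tau]$, and $\mathcal D(\psi(t))\le C_\tau\mathcal D(\psi(t_0))$ there. The same holds with $\|\psi-\phi\|_X$ in place of $\mathcal D(\psi)$.*

## 3. Wave trains and linear estimates

We may take $T$ to be the minimal period of $\phi$. Indeed, the Bloch operators for a multiple of the minimal period are direct sums of those for the minimal period. So the properties we use are inherited: the Bloch spectra lie in $\operatorname{Re}\lambda<0$, except for the simple eigenvalue $0$ at $\xi=0$, whose continuation has real part at most $-c\xi^2$.

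By simplicity, the map $(w,\omega)\mapsto(\mathcal A_0w+\omega\phi',\int_0^Tw\cdot\phi')$ is invertible from $H^2_{\rm per}\times\mathbb R$ to $L^2_{\rm per}\times\mathbb R$. The implicit function theorem gives, for $|\kappa|\le\kappa_0$, a locally unique smooth family of solutions
$$W_{\kappa,\theta}(x,t)=\phi_\kappa(y),\qquad y=(1+\kappa)x-\omega(\kappa)t+\theta.$$
Here $\phi_\kappa$ is $T$-periodic, $\phi_0=\phi$, $\omega(0)=0$ and $\int_0^T(\phi_\kappa-\phi)\cdot\phi'=0$. If $\phi$ is even, reflection and uniqueness give $\omega\equiv0$. We will decrease $\kappa_0$ finitely many times.

In the variable $y$, the linearization about $W_{\kappa,\theta}$ is
$$\mathcal A^\kappa=-i\beta(1+\kappa)^2\partial_y^2+\omega\partial_y-(1+i\alpha)+f'(\phi_\kappa).$$
We regard it as a real $2\times2$ system and complexify.

**Lemma 4.** *There are $\xi_0,\kappa_0,c,C>0$ such that the following holds for $|\kappa|\le\kappa_0$.*

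*For $|\xi|\le\xi_0$, the Bloch operator $\mathcal A^\kappa_\xi$ has a simple eigenvalue $\lambda_\kappa(\xi)$ with spectral projection $\Pi_{\kappa,\xi}$, both smooth in $(\kappa,\xi)$. They satisfy $\lambda_\kappa(0)=0$, $\lambda_\kappa(-\xi)=\overline{\lambda_\kappa(\xi)}$, and*
$$\operatorname{Re}\lambda_\kappa(\xi)\le-c\xi^2,\qquad\|e^{t\mathcal A^\kappa_\xi}(1-\Pi_{\kappa,\xi})\|\le Ce^{-ct}.$$

*For $\xi_0\le|\xi|\le\pi/T$, we have $\|e^{t\mathcal A^\kappa_\xi}\|\le Ce^{-ct}$.*

*Proof.* The operators $\mathcal A^\kappa_\xi:H^2_{\rm per}\to L^2_{\rm per}$ depend smoothly on the parameters. The claims about $\lambda_\kappa$ follow from perturbation theory, the reality of $\mathcal A^\kappa$, the identity $\mathcal A^\kappa\phi_\kappa'=0$, and $\operatorname{Re}\lambda_0''(0)<0$.

In the coordinates $(v,\bar v)$ we have $\mathcal A^\kappa_\xi=\operatorname{diag}(-1+iH_+,-1-iH_-)+B$. Here $B$ is bounded and off-diagonal, $H_\pm$ are self-adjoint, and $\beta H_\pm\ge-C$, all uniformly in the parameters.

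Let $\operatorname{Re}\lambda\ge-\frac12$, and let $R$ be the resolvent of the diagonal part. Both entries of $R$ have norm at most $2$. For large $|\lambda|$, one of them has norm $O(1/|\lambda|)$. Hence $\|(RB)^2\|=O(1/|\lambda|)$, and a Neumann series bounds $(\lambda-\mathcal A^\kappa_\xi)^{-1}$ uniformly for large $|\lambda|$.

For bounded $\lambda$ we use continuity and compactness, choosing first $\xi_0$ and then $\kappa_0$. It follows that the resolvents, restricted to $\ker\Pi_{\kappa,\xi}$ when $|\xi|\le\xi_0$, are uniformly bounded on $\operatorname{Re}\lambda\ge0$.

The Gearhart–Prüss theorem [14] states that a $C_0$-semigroup on a Hilbert space decays exponentially if its resolvent is bounded on $\operatorname{Re}\lambda\ge0$. Our semigroups are all bounded by $Ce^{Ct}$, so we can apply it to their direct sum over the parameters. This gives uniform constants. ∎

In particular $e^{t\mathcal A^\kappa}$ is uniformly bounded on $L^2(\mathbb R)$.

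Write the critical Bloch wave with parameter $\xi/(1+\kappa)$ in the original variables. This gives solutions of the equation linearized about $W=W_{\kappa,\theta}$ of the form
$$V_\xi(x,t)=e^{i\xi x+\Lambda_\kappa(\xi)t}q_{\kappa,\xi}(y).$$
Here $q_{\kappa,\xi}$ is smooth and $T$-periodic, $q_{\kappa,0}=\phi_\kappa'$, $\Lambda_0=\lambda_0$, and $\Lambda_\kappa(-\xi)=\overline{\Lambda_\kappa(\xi)}$.

The function $\partial_\xi V_\xi|_{\xi=0}-i\partial_\kappa W$ also solves the linearized equation. It equals $bt\phi_\kappa'(y)+w(y)$, with $b=\Lambda_\kappa'(0)+i\omega'(\kappa)$ and $w$ periodic. Thus $\mathcal A_0^\kappa w=b\phi_\kappa'$, and simplicity forces $b=0$ and $w\in\mathbb C\phi_\kappa'$. Therefore
$$V_0=\partial_\theta W,\qquad\partial_\xi V_\xi|_{\xi=0}\in i\partial_\kappa W+\mathbb C\,\partial_\theta W,\qquad\Lambda_\kappa'(0)=-i\omega'(\kappa). \tag{3.1}$$

From now on $K=300$. No attempt is made to optimize exponents.

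**Lemma 5.** *There are $\tau\ge1$ and positive probability densities $p_\kappa$, $|\kappa|\le\kappa_0$, such that*
$$p_\kappa(x)\asymp e^{-b|x|}\ \text{ for some }b>0,\qquad|\partial_xp_\kappa|+|\partial_\kappa p_\kappa|\lesssim p_\kappa, \tag{3.2}$$
$$\int p_\kappa(x)e^{i\xi x}dx=e^{\tau\Lambda_\kappa(\xi)}+O(|\xi|^K). \tag{3.3}$$
*The mean of $p_\kappa$ is $-\tau\omega'(\kappa)$.*

*Proof.* Condition (3.3) prescribes real values for the moments of order less than $K$. Write $\Lambda_0(\xi)=ic_1\xi-c_2\xi^2+O(\xi^3)$, where $c_2>0$. In the variable $(x-c_1\tau)/\sqrt{2c_2\tau}$, the prescribed moments for $\kappa=0$ converge as $\tau\to\infty$ to those of the standard Gaussian density $g$.

Choose $\varphi_0,\dots,\varphi_{K-1}\in C_c^\infty$ dual to the monomials. Then $g+\tau^{-1}\operatorname{sech}+\sum b_l\varphi_l$ has the prescribed moments for suitable $b_l=o(1)$. It is positive for large $\tau$. Fix such a $\tau$ and undo the change of variable to get $p_0$.

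For small $\kappa$, add another combination of the $\varphi_l$, with smooth coefficients of size $O(\kappa)$, to match the moments. The mean is given by (3.1). ∎

Given $W=W_{\kappa,\theta}$, consider functionals
$$\mathcal Lv=\int\zeta_0(x)\cdot v(x,0)\,dx+\int\zeta_1(x)\cdot v(x,-t_1)\,dx,\qquad0\le t_1\le\tau,$$
with $\mathbb C^2$-valued Schwartz functions $\zeta_0,\zeta_1$. Call $\mathcal L$ *admissible* if $\mathcal LV_\xi=O(|\xi|^K)$ as $\xi\to0$.

**Lemma 6.** *Let $\mathcal L$ be admissible and $t\ge\tau$. Let $v$ be a bounded continuous solution on $\mathbb R\times[-t,0]$ of the equation linearized about $W$, with bounded forcing $h$. Then*
$$|\mathcal Lv|\lesssim\int\frac{|v(x,-t)|}{(1+t+|x|)^{22}}\,dx+\int_0^t\!\!\int\frac{|h(x,-r)|}{(1+r+|x|)^{22}}\,dx\,dr.$$
*The constant is uniform in $\kappa,\theta,t,t_1$, and for $\zeta_0,\zeta_1$ in bounded sets of Schwartz functions.*

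*Proof.* Take $\theta\in[0,T]$ and pass to the variable $y$. This changes the weights by bounded factors and preserves Schwartz bounds. Let $\mathcal A'$ be the transpose of $\mathcal A^\kappa$, and put
$$\Gamma(r)=e^{r\mathcal A'}\zeta_0+1_{r\ge t_1}e^{(r-t_1)\mathcal A'}\zeta_1.$$

The commutator of $\mathcal A'$ with $y^k\partial_y^l$ is a sum of operators $y^{k'}\partial_y^{l'}$ with bounded coefficients and $2k'+l'<2k+l$. The semigroup is bounded on $L^2$, so induction and Duhamel's formula give
$$\|y^k\partial_y^l\Gamma(r)\|_2\lesssim\langle r\rangle^{2k+l}.$$
In particular $\Gamma(r)$ is a Schwartz function. By duality,
$$\mathcal Lv=\int\Gamma(t)\cdot v(-t)\,dy+\int_0^t\!\!\int\Gamma(r)\cdot h(-r)\,dy\,dr.$$

For $r\ge\tau$ and $w\in L^2$, the number $\int\Gamma(r)\cdot w$ is $\mathcal L$ applied to the unforced solution with value $w$ at time $-r$. Decompose $w$ into Bloch waves. The critical components are multiples of the $V_\xi$, and Taylor's theorem gives $|\mathcal LV_\xi|\le C|\xi|^K$ uniformly. Lemma 4 and Plancherel's theorem yield
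$$\|\Gamma(r)\|_2\lesssim e^{-cr}+\sup_\xi|\xi|^Ke^{-c\xi^2r}\lesssim\langle r\rangle^{-150}.$$
This bound is trivial for $r\le\tau$. Finally,
$$\|\langle y\rangle^{22}\Gamma(r)\|_\infty^2\lesssim\|\Gamma(r)\|_2\,\big\|\langle y\rangle^{44}(|\Gamma|+|\Gamma_y|)(r)\big\|_2\lesssim\langle r\rangle^{-150+89}\le\langle r\rangle^{-44}.\qquad∎$$

## 4. An approximate maximum principle

In this section $p_\kappa$ is any family of probability densities satisfying (3.2), and $P_\kappa w(x)=\int p_\kappa(y)w(x+y)\,dy$.

Let $\mathcal B$ be the space of bounded real functions with Fourier support in $[-\pi/T,\pi/T]$. Fix a real Schwartz function $\varrho_1$ with compact Fourier support such that $w=\varrho_1*w$ for all $w\in\mathcal B$. For a sequence of nonnegative functions $h_n$ put
$$(\mathcal Mh)_n(x)=\sup_{0\le j\le n,\ y\in\mathbb R}(1+j+|x-y|)^{-7}h_{n-j}(y).$$
The weight is submultiplicative, so $\mathcal M\mathcal Mh=\mathcal Mh\ge h$.

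**Proposition 7.** *Let $u_0,\dots,u_N\in\mathcal B$ satisfy $|u_n|\le\delta$. Put $G=\mathcal M|u'|$ and $r_n(x)=u_n(x)-(P_{u_n(x)}u_{n-1})(x)$. Suppose that*
$$|r_n|\le A\big(G_n^2+\delta\langle n\rangle^{-2}\big)\qquad(1\le n\le N). \tag{4.1}$$
*There are $\delta_1,C>0$, depending only on $A$ and the kernels, such that the following holds if $\delta\le\delta_1$.*

*(a) For every $n_0\ge1$,*
$$\max_n\|u_n\|_\infty\le\max_{n\le n_0}\|u_n\|_\infty+C\delta/n_0+C\delta^2.$$

*(b) If the mean of $p_\kappa$ is independent of $\kappa$, then $\|u_n'\|_\infty\le C\delta\langle n\rangle^{-1/2}$ for all $n$.*

*Proof of (a).* Fix $x_0$ and $n_1\le N$. Define a Markov chain, running backwards in $n$, as follows. Set $Y_{n_1}=x_0$ and $U_n=u_n(Y_n)$, and let $Y_{n-1}-Y_n$ have conditional density $p_{U_n}$. Then
$$\mathbb E[U_{n-1}\mid Y_n]=U_n-r_n(Y_n). \tag{4.2}$$
By Markov's inequality, for a suitable constant $C$,
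$$\mathbb P\big(|Y_{n-j}-Y_n|\le Cj\ \big|\ Y_n\big)\ge\tfrac12. \tag{4.3}$$
Put $o_n(x)=\sup_h\langle h\rangle^{-12}|u_n(x+h)-u_n(x)|^2$, and define the finite quantities
$$Q=\mathbb E\sum_{n=1}^{n_1}(U_{n-1}-U_n)^2,\qquad\Sigma=\mathbb E\sum_{n=0}^{n_1}G_n(Y_n)^2,\qquad\Omega=\mathbb E\sum_{n=0}^{n_1}o_n(Y_n).$$

**Step 1: $Q\lesssim\delta^2+\delta\Sigma$.** By (4.2),
$$Q=\mathbb EU_0^2-U_{n_1}^2+2\,\mathbb E\sum_{n\ge1} U_nr_n(Y_n).$$
Now apply (4.1).

**Step 2: $\Sigma\lesssim\Omega$.** For any $x'$ we have $u_l'=\varrho_1'*(u_l-u_l(x'))$. Hence $|u_l'(y)|^2\lesssim\langle y-x'\rangle^{12}o_l(x')$. Take $l=n-j$ and $x'=Y_{n-j}$, and average over the event in (4.3):
$$|u_{n-j}'(y)|^2\lesssim(1+j+|y-Y_n|)^{12}\,\mathbb E[o_{n-j}(Y_{n-j})\mid Y_n].$$
Therefore $G_n(Y_n)^2\lesssim\sum_j\langle j\rangle^{-2}\,\mathbb E[o_{n-j}(Y_{n-j})\mid Y_n]$. Take expectations and sum over $n$.

**Step 3: $\Omega\lesssim Q+\delta^2$.** The reproducing formula and Cauchy–Schwarz give
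$$\Omega\lesssim\int\langle h\rangle^{-12}\,\mathbb E\sum_n|u_n(Y_n+h)-U_n|^2\,dh. \tag{4.4}$$
Let $L$ be a large constant. Implicit constants in this step do not depend on $L$. Fix $h$, set $m=\lceil(L+|h|)^3\rceil$, and let $n\le n_1-m$. Condition on $Y_{n+m}=x$, and write $\mathbb E'$ for the conditional expectation. Put
$$\kappa=u_{n+m}(x),\qquad\Phi=|u_n-\kappa|^2\le1,\qquad R=\mathbb E'\sum_{j=n}^{n+m}|U_j-\kappa|^2.$$
Let $\mu$ be the conditional density of $Y_n$. Let $\nu$ be the density of $x+Z_1+\dots+Z_m$, where the $Z_i$ are independent with density $p_\kappa$.

*Freezing the kernel.* We use the following elementary fact twice: if a random variable $\lambda$ satisfies $|\lambda|\le b\le1$ and $\mathbb Ee^{-\lambda}=1$, then $\mathbb E\lambda=\mathbb E(e^{-\lambda}-1+\lambda)\le b^2$.

By this fact and (3.2), the relative entropy of $p_{\kappa'}$ with respect to $p_\kappa$ is $O(|\kappa'-\kappa|^2)$. The chain rule for relative entropy, and its monotonicity under taking marginals, give
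$$\int(\sqrt\mu-\sqrt\nu)^2\le\int\mu\log(\mu/\nu)\lesssim R.$$
We have $\mu\le2\nu+2(\sqrt\mu-\sqrt\nu)^2$, and the same with $\mu,\nu$ exchanged. Since $\int\Phi\mu\le R$, it follows that
$$\int\Phi\,\nu\lesssim R,\qquad\int\Phi(\cdot+h)\,\mu\lesssim\int\Phi(\cdot+h)\,\nu+R. \tag{4.5}$$

*Removing the shift.* Let $\lambda_i=\log\big(p_\kappa(Z_i)/p_\kappa(Z_i+h/m)\big)$. Then $|\lambda_i|\lesssim|h|/m$ and $\mathbb E\lambda_i\lesssim h^2/m^2$. Also $h^2/m\le m^{-1/3}\le1/L$. By Hoeffding's inequality, the event $B=\{\sum\lambda_i>1\}$ has probability at most $\exp(-cm^{1/3})$.

On the complement of $B$, the change of variables $Z_i\mapsto Z_i+h/m$ costs a factor of at most $3$. Thus
$$\int\Phi(\cdot+h)\,\nu\le3\int\Phi\,\nu+\mathbb E\Big[1_B\,\Phi\Big(x+h+\sum Z_i\Big)\Big]. \tag{4.6}$$
For every $w$,
$$\Phi(x+w)\le2\langle x+w-Y_n\rangle^{12}o_n(Y_n)+2|U_n-\kappa|^2.$$
Averaging over the event in (4.3) gives $\Phi(x+w)\lesssim(m+|w|)^{12}\,\mathbb E'o_n(Y_n)+R$. By Cauchy–Schwarz, the last term in (4.6) is therefore
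$$\lesssim m^{12}\,\mathbb P(B)^{1/2}\,\mathbb E'o_n(Y_n)+R\lesssim L^{-1}\mathbb E'o_n(Y_n)+R.$$
Combining this with (4.5) and (4.6), we obtain
$$\mathbb E'|u_n(Y_n+h)-U_n|^2\lesssim R+L^{-1}\mathbb E'o_n(Y_n).$$

*Summation.* By Cauchy–Schwarz, the sum of $\mathbb ER$ over $n$ is at most $m^3Q$. The indices $n>n_1-m$ contribute at most $4m\delta^2$. Hence
$$\mathbb E\sum_n|u_n(Y_n+h)-U_n|^2\lesssim L^9\langle h\rangle^9(Q+\delta^2)+L^{-1}\Omega.$$
Insert this in (4.4) and fix $L$ large enough to absorb the last term. This completes Step 3.

For small $\delta$, the three steps give $\Sigma\lesssim\delta^2$. For $n_1>n_0$, (4.2) gives
$$u_{n_1}(x_0)=\mathbb EU_{n_0}+\mathbb E\sum_{n_0<n\le n_1}r_n(Y_n).$$
Now (a) follows from (4.1).

*Proof of (b).* Let $\bar y$ be the common mean. Choose $n$ maximizing $\langle n\rangle^{1/2}\|u_n'\|_\infty$, and put $g=\|u_n'\|_\infty\lesssim\delta$. We may assume $g>0$. For $n/2\le j\le n$, maximality gives $\|G_j\|_\infty\lesssim g$. Hence $\|r_j\|_\infty\lesssim R:=g^2+\delta\langle n\rangle^{-2}$ for these $j\ge1$. We claim that
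$$g\le C_1\big(\delta m^{-1/2}+m^{1/2}g^2\big)\qquad\text{if }1\le m\le n/2\text{ and }mg^2\le1. \tag{4.7}$$

Fix $x_0$ and put $\kappa=u_n(x_0)$. The chain started at $(x_0,n)$ satisfies $\mathbb E|Y_{n-i}-x_0-i\bar y|\lesssim\sqrt i$, because its centered increments are martingale differences. It also satisfies $\mathbb EU_{n-i}=\kappa+O(iR)$ for $i\le m$. Hence
$$|u_{n-i}(x_0+i\bar y+y)-\kappa|\lesssim g(|y|+\sqrt i)+iR. \tag{4.8}$$

The function $p_{\kappa'}-p_\kappa$ has zero mass and zero first moment. So it equals $\pi_{\kappa'}''$ for an exponentially decaying function $\pi_{\kappa'}$, with $\|\pi_{\kappa'}\|_1\lesssim|\kappa'-\kappa|$ and $\|\partial_{\kappa'}\pi_{\kappa'}\|_1\lesssim1$. Put $F_j(x)=\int\pi_{u_j(x)}(y)u_{j-1}'(x+y)\,dy$. For $n-m<j\le n$ we get
$$u_j=P_\kappa u_{j-1}+F_j'+O(R),\qquad|F_j|\lesssim g|u_j-\kappa|. \tag{4.9}$$

Write $(\varrho_1*P_\kappa^iw)(x)=\int k_i(y)w(x+i\bar y+y)\,dy$. On the support of $\hat\varrho_1$, the centered characteristic function of $p_\kappa$ has modulus at most $e^{-c\xi^2}$, first derivative $O(|\xi|)$ and second derivative $O(1)$. Plancherel's theorem gives $\|y^b\partial^lk_i\|_2\lesssim\langle i\rangle^{(b-l)/2-1/4}$ for $b,l\le2$. By Cauchy–Schwarz,
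$$\|y^b\partial^lk_i\|_1\lesssim\langle i\rangle^{(b-l)/2}\qquad(b\le1,\ l\le2).$$
Iterate (4.9) $m$ times, convolve with $\varrho_1'$ and use (4.8):
$$|u_n'(x_0)|\lesssim\delta m^{-1/2}+\sum_{i<m}\Big(\langle i\rangle^{-1/2}R+g\langle i\rangle^{-1}\big(g\langle i\rangle^{1/2}+iR\big)\Big)\lesssim\delta m^{-1/2}+m^{1/2}R.$$
This proves (4.7).

Take $m=\lceil(2C_1\delta/g)^2\rceil$, so that $m^{1/2}g\lesssim\delta$. If $m\le n/2$, then (4.7) gives $g\le g/2+C\delta g$, which is false for small $\delta$. So $n<2m$, and $\langle n\rangle^{1/2}g\lesssim\delta$. ∎

## 5. Reduction to a scalar equation

Let $\tau$ and $p_\kappa$ be as in Lemma 5, and let $\delta_0$ be small. Let $\psi$ be a solution on $[0,N\tau]$. We treat two cases together.

- **Case I.** $\mathcal D(\psi(t))\le\delta_0$ on $[0,N\tau]$. Put $\varepsilon(a)=\inf_\theta\|\psi_0-\phi(\cdot+\theta)\|_{X_a}$.
- **Case II.** $\|\psi(t)-\phi\|_X\le\delta_0$ on $[0,N\tau]$. Put $v_0=\psi_0-\phi$ and $\varepsilon(a)=\|v_0\|_{X_a}$.

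In both cases let $\varepsilon=\sup_a\varepsilon(a)$ and $\varepsilon^*(a)=\sup_x\langle x-a\rangle^{-4}\varepsilon(x)$. Constants below are independent of $N$ and of all sufficiently small $\delta_0$.

### Local wavenumber and phase

Let $H=L^2(\chi_0\,dx;\mathbb R^2)$, where $\chi_0\in C_c^\infty(-2T,2T)$ is nonnegative, and positive on $[-T,T]$. For small $\kappa_0$, the map $(\kappa,\theta)\mapsto W_{\kappa,\theta}(\cdot,0)$ embeds $[-\kappa_0,\kappa_0]\times\mathbb R/T\mathbb Z$ in $H$. Indeed, it is injective on $\kappa=0$ because $T$ is minimal. Its two partial derivatives are independent there, because $\partial_\theta W\neq0$ is periodic and $\partial_\kappa W$ is not.

One consequence is that any two wave trains in our family satisfy, for $l\le3$,
$$|\partial_x^l(W-\widetilde W)(x',t')|\lesssim(1+|x'-a|+|t'-t|)\sup_{|x-a|\le2T}|(W-\widetilde W)(x,t)|. \tag{5.1}$$

Nearest-point projection gives a smooth left inverse $(\mathcal K,\Theta)$ of the embedding, defined in a neighborhood of the circle $\kappa=0$. At points of the embedded surface, its derivative is integration against bounded linear combinations of $\chi_0\partial_\kappa W$ and $\chi_0\partial_\theta W$.

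On a smaller neighborhood, $\mathcal K$ and $\Theta$ are Lipschitz with bounded second derivatives. There the first-order Taylor formula for $\mathcal K$ has quadratic remainder for every pair of points; for distant pairs this follows from boundedness.

Fix a real Schwartz function $\varrho$ with $\int\varrho=1$ and Fourier support in $(-\pi/T,\pi/T)$. Define $u(\cdot,t)\in\mathcal B$ by
$$u(x,t)=\int\varrho(x-x')\,\mathcal K\big(\psi(x'+\cdot,t)\big)\,dx'\qquad\text{in Case I},$$
$$u(x,t)=\int\varrho(x-x')\,\big[\Theta\big(\psi(x'+\cdot,t)\big)-x'\big]\,dx'\qquad\text{in Case II}.$$
The bracket denotes the representative modulo $T$ near $0$. Thus $u$ is the local wavenumber offset in Case I and the local phase shift in Case II.

A *grid point* is $z=(a,t)$ with $a\in\mathbb R$, $t=n\tau$ and $0\le n\le N$. We write $u_n(a)=u(z)$, and likewise for other functions of grid points. To $z$ we attach the wave train
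$$W^z(x,t')=\begin{cases}W_{u(z),\,\Theta(\psi(a+\cdot,t))}(x-a,t'-t)&\text{in Case I},\\ \phi(x+u(z))&\text{in Case II}.\end{cases}$$
In both cases, the function $u$ computed from $W^z$ in place of $\psi$ is the constant $u(z)$.

Put $v^z=\psi-W^z$ and $I_z=[\max(t-\tau,0),t]$, and define
$$e(z)=\sup_{|x-a|\le2T+1,\ t'\in I_z}|v^z(x,t')|,\qquad E(z)=\sup_{x\in\mathbb R,\ 0\le t'\le t}\frac{|v^z(x,t')|}{(1+|x-a|+t-t')^9}.$$

**Lemma 8.** *At every grid point,*
$$|u(z)|+e(z)\lesssim\min\big(\delta_0,\ \varepsilon(a)\exp(Cn)\big), \tag{5.2}$$
$$E(z)\lesssim(\mathcal Me)(z)\lesssim\delta_0, \tag{5.3}$$
$$\|v^z(t')\|_{X_a}\lesssim \varepsilon(a)\exp(-t/2)+E(z)\qquad(t'\in I_z). \tag{5.4}$$

*Proof.* Let $\tilde\phi$ be a translate of $\phi$, with $\tilde\phi=\phi$ in Case II. Put $b=\sup_{t'\in I_z}\|\psi(t')-\tilde\phi\|_{X_a}$. By (2.1) and the Lipschitz bounds, the wavenumber and phase of $W^z$ at $z$ differ from those of $\tilde\phi$ by $O(b)$. Hence $|u(z)|+e(z)\lesssim b$. Applying (2.5) from time $\min I_z$, or from time $0$, with the best $\tilde\phi$ gives (5.2).

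Call two grid points adjacent if they differ by at most $1$ in space at equal times, or by $\tau$ in time at equal positions. For adjacent $z_1,z_2$, the boxes defining $e(z_1)$ and $e(z_2)$ share a spatial interval of length $4T$. On it, $|W^{z_1}-W^{z_2}|\le e(z_1)+e(z_2)$.

Given $(x,t')$ with $t'\le t$, put $R=1+|x-a|+t-t'$. Join $z$ to $(x,\tau\lceil t'/\tau\rceil)$ by $O(R)$ adjacent steps, staying within distance $O(R)$ of $z$ and at times at most $t$. Along this path $e\lesssim R^7(\mathcal Me)(z)$. By (5.1), each step changes the value at $(x,t')$ of the attached wave train by $O(R^8(\mathcal Me)(z))$. Summing gives (5.3).

Finally, compare $W^z$ at time $0$ with the translate defining $\varepsilon(a)$. By (2.1), (5.1) and (2.3),
$$\|v^z(0)\|_{X_a}\lesssim\varepsilon(a)+\langle t\rangle^9E(z).$$
Also $\|w_0v^z(t')\|_2\lesssim\langle t-t'\rangle^9E(z)$ for $t'\le t$. Lemma 3 now gives (5.4). ∎

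Put $G=\mathcal M|u'|$. For $n\ge1$ put $r_n(a)=u_n(a)-(P_\kappa u_{n-1})(a)$, where $\kappa=u_n(a)$ in Case I and $\kappa=0$ in Case II.

**Proposition 9.** *If $\delta_0$ is small enough, then*
$$|r_n|\lesssim E_n^2+\langle n\rangle^{-12}E_n, \tag{5.5}$$
$$E_n\lesssim G_n+\langle n\rangle^{-3}\varepsilon^*. \tag{5.6}$$
*In Case II we also have*
$$|r_n|\lesssim E_n^2+\langle n\rangle^{-3}\big(\varepsilon(\cdot)^2+\langle\cdot\rangle^{-2}*|v_0|\big). \tag{5.7}$$

*Proof.* Fix a grid point $z$ with $n\ge1$ and move it to the origin. Then $W^z=W_{\kappa,\theta}$ for some $\theta$. Write $v=v^z$ and $E=E(z)$. The function $v$ solves the equation linearized about $W^z$, with forcing $O(|v|^2)$. By Lemma 6, every admissible functional satisfies
$$|\mathcal Lv|\lesssim E^2+\langle n\rangle^{-12}E. \tag{5.8}$$

Let $\mathcal U$ be the linearization at $W^z$ of the map $\psi\mapsto u$. Apply Taylor's formula under the integral defining $u$, letting $x$-derivatives fall on $\varrho$. This gives
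$$\big|\partial_x^j\big(u-u(z)-\mathcal Uv\big)(x,t')\big|\lesssim\langle x\rangle^{18}E^2\qquad(0\le j\le K,\ -\tau\le t'\le0). \tag{5.9}$$

Before convolution with $\varrho$, the function $\mathcal UV_\xi$ is $e^{i\xi x+\Lambda_\kappa(\xi)t'}$ times a smooth $T$-periodic function of $y$. For small $\xi$, the convolution removes all nonzero harmonics. Hence
$$\mathcal UV_\xi=b(\xi)e^{i\xi x+\Lambda_\kappa(\xi)t'},$$
where $b$ has uniformly bounded derivatives of each order. By (3.1), $b(\xi)=i\xi+O(\xi^2)$ in Case I, and $b(\xi)=1+O(\xi)$ in Case II.

*Proof of (5.5) and (5.7).* Consider
$$\mathcal Lv=\mathcal Uv(0,0)-\int p_\kappa(x)\,\mathcal Uv(x,-\tau)\,dx.$$
Its test functions are uniformly Schwartz, and it is admissible by (3.3). By (5.9), $r(z)=\mathcal Lv+O(E^2)$. So (5.5) follows from (5.8).

In Case II, use $\mathcal LV_0=0$ and apply Lemma 6 to $v+u(z)V_0$ instead. In the original coordinates its initial value is $v_0+O(u(z)^2)$. Moreover $\phi(\cdot+u(z))-\phi=v_0-v^z(\cdot,0)$, so $|u(z)|\lesssim\varepsilon(a)+\langle n\rangle^9E$. The term $O(u(z)^2)$ therefore contributes $O(\langle n\rangle^{-21}\varepsilon(a)^2+E^2)$. This gives (5.7).

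*Proof of (5.6).* Consider the functionals $\partial_x^j\mathcal Uv(0,0)$ for $0\le j\le K$. In Case I, add the functional $D\Theta(W^z(\cdot,0))\,v(\cdot,0)$. Their values on $V_\xi$ are $(i\xi)^jb(\xi)$ and $1+O(\xi)$, respectively. In either case, each order of vanishing $0,\dots,K-1$ occurs, with leading coefficient of modulus one.

On $v$, each of these functionals is $O(G(z)+E^2)$. For the first family this follows from (5.9), since $\partial_x^ju=\varrho_1^{(j-1)}*u_x$ for $j\ge1$. For the additional functional it follows from Taylor's formula, since $\psi(\cdot,0)$ and $W^z(\cdot,0)$ have the same value of $\Theta$.

Let $|x_0|\le2T+1$ and $-\tau\le t_0\le0$. Each component of $(S_Jv)(x_0,t_0)$ is a pairing of $v(\cdot,t_0)$ with a Schwartz function. By triangular elimination, we can subtract a combination of the functionals above, with coefficients bounded by $C_J$, to make it admissible. Then (5.8) gives
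$$|(S_Jv)(x_0,t_0)|\le C_J\big(G(z)+E^2+\langle n\rangle^{-12}E\big).$$
We estimate $(1-S_J)v$ by (2.1) and (5.4). Using (5.3), we obtain
$$e(z)\le\big(C2^{-J\sigma}+C_J\delta_0+C_J\langle n\rangle^{-12}\big)(\mathcal Me)(z)+C_JG(z)+C\varepsilon(a)\exp(-n\tau/2).$$

Choose $J$, and then $\delta_0$ and $n_*$, so that the bracket is at most $\frac12$ for $n\ge n_*$. For $n<n_*$ use (5.2). At all grid points we then have
$$e\le\tfrac12\mathcal Me+CG+C\varepsilon(a)\exp(-n\tau/2).$$
Apply $\mathcal M$, and use $\mathcal M\mathcal Me=\mathcal Me<\infty$ and $\mathcal MG=G$. This gives $\mathcal Me\lesssim G+\langle n\rangle^{-3}\varepsilon^*$. Now (5.3) gives (5.6). ∎

## 6. Proofs of the theorems

### Global bounds

In either case of Section 5, put $\delta=\varepsilon+\max_{n\le N}\|u_n\|_\infty\lesssim\delta_0$. Since $u_n\in\mathcal B$, we have $G\lesssim\delta$. So $E\lesssim\delta$ by (5.6). Then (5.5) and (5.6) imply (4.1), with $A$ independent of $N$ and $\delta_0$. In Case II we use the constant family of kernels $p_0$.

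Fix $\delta_0$ small enough for Proposition 7. Part (a) of that proposition and (5.2) give
$$\delta\le C\varepsilon\exp(Cn_0)+C\delta/n_0+C\delta^2.$$
Taking $n_0$ large and $\delta_0$ small, we get $\delta\lesssim\varepsilon$.

By (2.3), $W^z(\cdot,n\tau)$ lies within $C|u(z)|$ in $X_a$ of a translate of $\phi$. In Case II this translate can be taken to be $\phi$. So (5.4) gives, for all $n\le N$,
$$\mathcal D(\psi(n\tau))\le C_*\varepsilon\ \text{ in Case I},\qquad\|\psi(n\tau)-\phi\|_X\le C_*\varepsilon\ \text{ in Case II},$$
with $C_*$ independent of $N$.

If $\varepsilon_0$ is small, (F) extends the solution to $[0,(N+1)\tau]$, with bound $C_\tau C_*\varepsilon\le\delta_0$. Induction on $N$ proves global existence. It also proves $\mathcal D(\psi(t))\lesssim\varepsilon$ in Theorem 1 and $\|\psi(t)-\phi\|_X\lesssim\varepsilon$ in Theorem 2.

### Uniform decay

If $\phi$ is even, then $\omega\equiv0$, so every $p_\kappa$ has mean zero. In Case II only one kernel occurs. In both situations Proposition 7(b) applies, and (5.6) gives
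$$\|E_n\|_\infty\lesssim\varepsilon\langle n\rangle^{-1/2}. \tag{6.1}$$
Together with (5.4), this proves (1.3) and completes the proof of Theorem 1.

In Case II, define $\gamma$ on $[(n-1)\tau,n\tau]$ by interpolating between $u_{n-1}$ and $u_n$ with a fixed smooth cutoff that is constant near the endpoints. By (5.9), $|u_n-u_{n-1}|+|u_n'|+|u_{n-1}'|\lesssim E_n$. So on this time interval
$$|\psi(x,t)-\phi(x+\gamma(x,t))|+|\gamma_x(x,t)|+|\gamma_t(x,t)|\lesssim E_n(x). \tag{6.2}$$
Since $|\gamma|\lesssim\varepsilon$, Theorem 2(a) follows from (6.1).

### Proof of Theorem 2(b)

Constants $C'$ may depend on $\|v_0\|_{L^1\cap H^{s+1/2}}$; constants $C$ do not.

We have $\int\varepsilon(a)^2da\lesssim\sum_j2^{j(2s+1)}\|\Delta_jv_0\|_2^2\le C'$. Since $\varepsilon(a)\le\langle a-b\rangle^{10}\varepsilon(b)$, also $\|\varepsilon^*\|_2\le C'$. By (5.2), every $u_n$ lies in $L^2$. Taylor expansion of $\Theta$ at the translates of $\phi$ gives $\|u_0\|_1\le C'$.

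The reproducing formula gives $\|G_n\|_2\lesssim\sum_{j\le n}\langle n-j\rangle^{-3}\|u_j'\|_2$. For $0\le\nu\le\frac34$ put $M_\nu=\max_{n\le N}\langle n\rangle^\nu\|u_n'\|_2$. Then (5.6), (5.7) and (6.1) yield
$$\|E_n\|_2\le(CM_\nu+C')\langle n\rangle^{-\nu},$$
$$\|r_n\|_2\le(C\varepsilon M_\nu+C')\langle n\rangle^{-\frac12-\nu},\qquad\|r_n\|_1\le C'(1+M_\nu)^2\langle n\rangle^{-2\nu}.$$

Now $u_n=P_0^nu_0+\sum_{j=1}^nP_0^{n-j}r_j$, with $r_j\in\mathcal B$. For $w\in\mathcal B$ and $l\in\{0,1\}$, Plancherel's theorem gives
$$\|\partial_x^lP_0^iw\|_2\lesssim\langle i\rangle^{-l/2}\min\big(\|w\|_2,\ \langle i\rangle^{-1/4}\|w\|_1\big).$$
We use this three times, with $\varepsilon_0$ small enough to absorb the terms $C\varepsilon M_\nu$.

1. Using the $L^2$ bound on every $r_j$ gives $M_{2/5}\le C'+C\varepsilon M_{2/5}$. So $M_{2/5}\le C'$ and $\|r_j\|_1\le C'\langle j\rangle^{-4/5}$.
2. Use this $L^1$ bound for $j\le n/2$, and the $L^2$ bound for $j>n/2$. This gives $M_{11/20}\le C'+C\varepsilon M_{11/20}$. Hence $\sum_j\|r_j\|_1\le C'$.
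3. The same splitting now gives $M_{3/4}\le C'+C\varepsilon M_{3/4}$.

These bounds are uniform in $N$. Thus $\|E_n\|_2\le C'\langle n\rangle^{-3/4}$ and $\|r_n\|_1\le C'\langle n\rangle^{-3/2}$. The formula for $u_n$ then gives $\|u_n\|_2\le C'\langle n\rangle^{-1/4}$. Theorem 2(b) follows from (6.2) and $|\phi(x+\gamma)-\phi(x)|\lesssim|\gamma|$. ∎
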